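\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{planrestatement}{Theorem~\ref{thm:plan}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}{\operatorname{Value}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\csp}{\textsc{Boolean Max-2-CSP}\xspace}
\newcommand{\solve}{\operatorname{Solve}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\planstatement}{%
Given an instance of \csp, a sampling plan of depth $\cO(\log n)$, and numbers $c \geq 1$ and $\e \in (0,1)$, one can deterministically compute a labeling in time $n^{\cO(c^2\e^{-2})}$. If the plan has cost at most $c|E|$, this labeling has value at least $(1-\e)\opt$.}

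\title{A Direct PTAS for Constraint Satisfaction Problems\\ on Interval Graphs and Bounded Rank-Width Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeHaan and Lee recently proved that \csp has a randomized polynomial-time approximation scheme (PTAS) on interval graphs and on graphs of bounded rank-width. They reduce the first case to the second through a structural theorem about interval graphs. We give a short proof of both results that needs no structural theorem and deletes no edges. A single recursion gives deterministic $(1-\e)$-approximations in time
\begin{enumerate}
\item $n^{\cO(\e^{-2})}$ on interval graphs, and
\item $n^{\cO(r\e^{-2})}$ on graphs with a given rank-decomposition of width $r$.
\end{enumerate}
On an interval graph, the algorithm sorts the intervals, halves the list recursively, and samples uniformly from each right half. The analysis specific to interval graphs consists of two geometric series. The proof works over any bounded alphabet.
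\end{abstract}

\section{Introduction}

In \csp, every edge $uv$ of a simple graph $G=(V,E)$ carries a predicate $f_{uv}:\zo^2\to\zo$ that is not identically zero. The value of a labeling $x\in\zo^V$ is
\[
\val(x):=\sum_{uv\in E} f_{uv}(x_u,x_v),
\]
and $\opt$ denotes the largest value. \textsc{Max-Cut} is the case in which every predicate is $x_u\neq x_v$. A \emph{PTAS} finds a labeling of value at least $(1-\e)\opt$, in polynomial time for each fixed $\e\in(0,1)$. We allow arbitrary predicates and restrict the graph in one of two ways.

\paragraph{Interval graphs.}
Here the vertices can be represented by closed intervals of the line, with edges joining exactly the pairs that meet. A single such graph may have dense and sparse regions on many different scales.

\paragraph{Bounded rank-width graphs.}
These graphs, defined by Oum and Seymour \cite{OS06}, can be taken apart along cuts whose adjacency matrices have bounded rank. They include trees and cliques, but no bound on the rank covers all interval graphs.

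\paragraph{Our results.}
DeHaan and Lee \cite[Theorems 1.1 and 1.2]{DL26} gave a randomized PTAS for each class. We give a simpler proof of their two theorems, in the following stronger form.

\begin{theorem}\label{thm:interval}
On $n$-vertex interval graphs, \csp has a deterministic $(1-\e)$-approximation running in time $n^{\cO(\e^{-2})}$.
\end{theorem}

\begin{theorem}\label{thm:rank}
On graphs of bounded rank-width, \csp has a deterministic PTAS. Given a rank-decomposition of width at most $r$, where $r\geq1$, it runs in time $n^{\cO(r\e^{-2})}$.
\end{theorem}

Section~\ref{sec:ptas} analyzes one recursive algorithm on an arbitrary graph and bounds its loss by an explicit sum. Sections~\ref{sec:interval} and~\ref{sec:rank}, which are independent of each other, estimate that sum for the two classes.

\subsection{Related Prior Work}

\paragraph{\textsc{Max-Cut} on interval graphs.}
The problem is NP-hard \cite{ABMR21}, and Ahn, DeHaan, Kim and Lee \cite{ADKL25} showed that the Goemans--Williamson ratio can be slightly improved. Concurrently with \cite{DL26}, Ahmadzadeh and Alimi \cite{AA26} gave a deterministic scheme with running time $2^{\cO(\e^{-2}\log^3(2/\e))}n^2$. For \textsc{Max-Cut} this is faster than Theorem~\ref{thm:interval}. It relies on counting interchangeable vertices, which is no longer possible when each edge has its own predicate.

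\paragraph{Sampling and shifting.}
Guessing the optimal labels of a small sample is due to Arora, Karger and Karpinski \cite{AKK99} and Fernandez de la Vega \cite{FdlV96}; the former also treat the objective as a polynomial. Analyses that turn a fixed optimum into the output piece by piece appear in \cite{GGR98,MS08}. Replacing a vector by an average of a few random sparse vectors is Maurey's empirical method \cite{Pis81}. Shifted grids go back to Hochbaum and Maass \cite{HM85}, and summing expected losses over the levels of a shifted dissection is familiar from Arora \cite{Aro98}.

\paragraph{Comparison with \cite{DL26}.}
We use the recursion of DeHaan and Lee: cut the graph, guess labels on a sample of the second side, solve the first side against the guess, and then solve the second side. The left-endpoint order and the shifted binary tree also occur in their paper, and our use of rank in Section~\ref{sec:rank} is a variant of their Lemma~3.3.

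What is new is that the recursion works on an interval graph as it stands. DeHaan and Lee first prove that deleting $\e|E|$ edges brings the rank-width down to $\cO(\e^{-5}\log\e^{-1})$. This is the larger part of their proof. It takes three deletion rules, a case analysis to find twins, a second case analysis to bound cut ranks, and a conversion between two kinds of decomposition. Lemma~\ref{lem:interval} replaces all of it. We also compare every recursive call with one fixed optimum. This removes probability from the induction and makes derandomization immediate.

The route of \cite{DL26} takes randomized time $n^{\cO(\e^{-7}\log\e^{-1})}$ on interval graphs. Substituting the width bound $\cO(\e^{-2}\log^2(2/\e))$ of \cite{AA26} would give $n^{\cO(\e^{-4}\log^2(2/\e))}$. The structural theorem is of interest in its own right, so Appendix~\ref{sec:structure} records a short proof based on the construction of \cite{AA26}. Nothing else in this paper depends on it.

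\subsection{Preliminaries}

\paragraph{Notation.}
Let $n:=|V|$ and $m:=|E|$, and assume $m\geq1$. The neighborhood of $u$ is $N(u)$, and $z_U$ is the restriction of a vector $z$ to $U$. Averaging over all labelings gives $\opt\geq m/4$.

\paragraph{The objective as a polynomial.}
For an edge $uv$, put $a_{uv}=a_{vu}:=f_{uv}(1,1)-f_{uv}(1,0)-f_{uv}(0,1)+f_{uv}(0,0)$, and put $a_{uv}:=0$ for a non-edge. Then $|a_{uv}|\leq2$, and on labelings
\begin{equation}\label{eq:poly}
\val(z)=\sum_{uv\in E}a_{uv}z_uz_v+L(z)
\end{equation}
for an affine function $L$. We use \eqref{eq:poly} to define $\val(z)$ for every $z\in\mathbb R^V$.

\paragraph{Rank-width.}
A \emph{rank-decomposition} of $G$ is a tree of maximum degree at most three whose leaves are the vertices of $G$. Each tree edge divides $V$ into two sets $X$ and $V\setminus X$. The decomposition has \emph{width} at most $r$ if, for every tree edge, the $X\times(V\setminus X)$ adjacency matrix has rank at most $r$ over $\mathbb F_2$. The \emph{rank-width} is the least possible width.

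\paragraph{Outside results.}
We use two, and only to prepare the input. A representation of an interval graph can be found in linear time \cite{BL76}. For fixed $r$, a rank-decomposition of width at most $r$ can be found in time $\cO(n^3)$ if one exists \cite{HO08}.

\section{Overview of Our Techniques}

\subsection{Sampling Plans}

The recursion has to be told where to cut and how to sample.

\begin{definition}
A \emph{hierarchy} is obtained by dividing $V$ into an ordered pair $(A,B)$ of non-empty sets, and dividing each part in the same way until only singletons remain. The sets that occur, including $V$, are its \emph{blocks}, and the pairs are its \emph{splits}. Its \emph{depth} is the height of the resulting binary tree.

A \emph{sampling plan} is a hierarchy together with a probability distribution $p=p_{A,B}$ on $B$ for each split $(A,B)$. Its \emph{cost} is
\begin{equation}\label{eq:cost}
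\sum_{(A,B)}\ \sum_{u\in A}\ \Biggl(\,\sum_{v\in N(u)\cap B}\frac1{p(v)}\Biggr)^{1/2},
\qquad\text{where } 1/0:=\infty.
\end{equation}
\end{definition}

All our probabilities are rationals of polynomial bit length. To interpret \eqref{eq:cost}, suppose that $u$ estimates a sum of bounded terms over its neighbors in $B$ from $q$ samples of $p$. Up to a constant, the standard deviation is at most the term of $u$ divided by $\sqrt q$. The recursion loses no more than the sum of these estimation errors, which gives the following theorem.

\begin{theorem}\label{thm:plan}
\planstatement
\end{theorem}

\subsection{Finding Plans of Low Cost}

\paragraph{Bounded rank-width.}
Across a cut of low rank, one distribution gives every vertex an accurate estimate. The term of each $u$ is then at most $\sqrt r\,|N(u)\cap B|$.

\paragraph{Interval graphs.}
Here neighborhoods of many different sizes may cross one cut, and a sample of constant size cannot serve them all. We therefore let some estimates be poor. Sort the vertices, cut a block into halves of size $\ell$, and sample uniformly. A vertex with $d\ll\ell$ later neighbors may contribute $\sqrt{\ell d}$, which is much more than $d$. After a random shift, however, its neighborhood reaches across a cut of this size with probability at most $d/\ell$. Its expected contribution is at most $d\sqrt{d/\ell}$, and this sums to $\cO(d)$ over the powers of two $\ell>d$.

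\section{A PTAS from a Sampling Plan}\label{sec:ptas}

Throughout this section, $G$ is an arbitrary graph.

\begin{planrestatement}
\planstatement
\end{planrestatement}

\subsection{The Algorithm}

\paragraph{Samples and guesses.}
Let $q:=\lceil 64c^2\e^{-2}\rceil$. For each split $(A,B)$, draw $s_1,\dots,s_q\in B$ independently from its distribution $p$, once and for all. The \emph{guesses} for this split are the vectors
\[
\frac1q\sum_{i=1}^q\frac{b_i}{p(s_i)}\,\mathbf e_{s_i}\in\mathbb R^B,
\qquad b_1,\dots,b_q\in\zo,
\]
where $\mathbf e_v$ is the unit vector of coordinate $v$. A guess stands in for the labels of $B$ while $A$ is being labeled.

\paragraph{The recursion.}
We maintain one vector $z\in\mathbb R^V$, initially zero. For a block $U$, the procedure $\solve(U)$ overwrites $z_U$ with a labeling and leaves the other coordinates unchanged.
\begin{enumerate}
\item If $U=\{u\}$, set $z_u$ to whichever of $0$ and $1$ makes $\val(z)$ larger.
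\item Otherwise let $(A,B)$ be the split of $U$. For each guess $w$, set $z_B:=w$, call $\solve(A)$, and then call $\solve(B)$. Among the resulting vectors $z$, keep one of largest value.
\end{enumerate}
The algorithm calls $\solve(V)$ and outputs $z$.

\paragraph{Running time.}
Each call makes at most $2^{q+1}$ recursive calls, and the depth is $\cO(\log n)$. Hence $\solve(V)$ takes time $n^{\cO(q)}$.

\subsection{Analysis of Loss}

Fix an optimal labeling $x$. At a split $(A,B)$, let $\hat x$ be the guess with $b_i=x_{s_i}$ for all $i$, and define its error by
\[
\Delta(A,B):=\sum_{u\in A}\Bigl|\sum_{v\in B}a_{uv}(\hat x_v-x_v)\Bigr|.
\]
Let $D(U)$ be the total error within a block $U$. That is, $D(U):=0$ for a singleton, and $D(U):=D(A)+D(B)+\Delta(A,B)$ if $U$ is split into $(A,B)$. The first lemma holds for every choice of samples.

\begin{lemma}\label{lem:loss}
Whatever vector it starts from, $\solve(U)$ ends with a vector $z$ satisfying
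\[
\val(z)\geq\val(x_U,z_{V\setminus U})-D(U).
\]
\end{lemma}

\begin{proof}
For a singleton this holds because both labels are tried. Otherwise let $(A,B)$ be the split of $U$. Write $F(z_A,z_B)$ for $\val(z)$, since the remaining coordinates do not change. Let $y_A$ and $y_B$ be the labelings found in the iteration with guess $\hat x$. By induction,
\[
F(y_A,\hat x)\geq F(x_A,\hat x)-D(A)
\qquad\text{and}\qquad
F(y_A,y_B)\geq F(y_A,x_B)-D(B).
\]
In the following difference, every monomial of \eqref{eq:poly} cancels unless it has a variable in each of $A$ and $B$:
\[
\bigl[F(y_A,\hat x)-F(x_A,\hat x)\bigr]-\bigl[F(y_A,x_B)-F(x_A,x_B)\bigr]
=\sum_{u\in A}(y_u-x_u)\sum_{v\in B}a_{uv}(\hat x_v-x_v)\leq\Delta(A,B).
\]
Together the three inequalities give $F(y_A,y_B)\geq F(x_A,x_B)-D(U)$. The vector that is kept is at least as good.
\end{proof}

\begin{lemma}\label{lem:variance}
If the plan has cost at most $cm$, then $\mathbb E[D(V)]\leq 2cm/\sqrt q$.
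\end{lemma}

\begin{proof}
Fix a split $(A,B)$ and $u\in A$. The sum $\sum_{v\in B}a_{uv}\hat x_v$ is the average of $q$ independent copies of $Y:=a_{us}x_s/p(s)$, where $s\sim p$. As the cost is finite, $p$ is positive on $N(u)\cap B$. Thus
\[
\mathbb E[Y]=\sum_{v\in B}a_{uv}x_v
\qquad\text{and}\qquad
\mathbb E[Y^2]\leq4\sum_{v\in N(u)\cap B}\frac1{p(v)}.
\]
The expected distance of the average from its mean is at most its standard deviation, which is at most $\sqrt{\mathbb E[Y^2]/q}$. Sum over $u$ and over all splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
By Lemma~\ref{lem:loss}, the output has value at least $\opt-D(V)$. By Lemma~\ref{lem:variance}, $\mathbb E[D(V)]\leq\e m/4\leq\e\opt$. This proves the guarantee in expectation.

To derandomize, note that we never used independence between different splits. For each split, partition $[0,1)$ into half-open segments of lengths $p(v)$, $v\in B$. Draw independent uniform $t_1,\dots,t_q\in[0,1)$, and at every split let $s_i$ be the vertex whose segment contains $t_i$. Altogether the segments have at most $n^2$ left endpoints, and rounding each $t_i$ down to the nearest of these changes no sample. So we can try all of the at most $n^{2q}$ rounded tuples and keep the best output.
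\end{proof}

\subsection{Extension to Bounded-Alphabet CSPs}

For an alphabet of size $k$, encode the labels as the standard basis vectors of $\mathbb R^k$. View each predicate as a non-zero $0/1$ matrix $M_{uv}=M_{vu}^{\mathsf T}$, and replace \eqref{eq:poly} by $\val(z)=\sum_{uv\in E}z_u^{\mathsf T}M_{uv}z_v$. The base case and each $b_i$ now range over the $k$ labels, so a split has at most $k^q$ guesses. Since $\|y_u-x_u\|_2\leq\sqrt2$, Lemma~\ref{lem:loss} holds with
\[
\Delta(A,B):=\sqrt2\sum_{u\in A}\Bigl\|\sum_{v\in N(u)\cap B}M_{uv}(\hat x_v-x_v)\Bigr\|_2 .
\]
Since $\|M_{uv}x_v\|_2^2\leq k$, the proof of Lemma~\ref{lem:variance} gives $\mathbb E[D(V)]\leq cm\sqrt{2k/q}$. Now $\opt\geq m/k^2$, so $q=\lceil2k^5c^2\e^{-2}\rceil$ suffices. Theorem~\ref{thm:plan}, and with it Theorems~\ref{thm:interval} and~\ref{thm:rank}, therefore holds with the exponent multiplied by $k^5\log k$.

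\section{Interval Graphs Have Plans of Low Cost}\label{sec:interval}

Sort the vertices by left endpoint, and let $d_u$ be the number of neighbors of $u$ that come after it, so that $\sum_u d_u=m$. A later vertex is adjacent to $u$ exactly when its left endpoint is at most the right endpoint of $u$. Hence \emph{the later neighbors of $u$ are the next $d_u$ vertices}. This is the only property of interval graphs that we use.

Let $K$ be the least power of two with $K\geq n$. Given a shift $\theta\in\{0,\dots,K-1\}$, place the sorted vertices at positions $\theta,\dots,\theta+n-1$ of the list $0,\dots,2K-1$. Fill the other positions with isolated vertices, which changes neither $m$ nor $\opt$. Split the list into its left half $A$ and right half $B$, continue recursively, and let every distribution $p$ be uniform. This plan has depth $\log_2(2K)$.

\begin{lemma}\label{lem:interval}
For some shift $\theta$, the plan has cost at most $6m$.
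\end{lemma}

\begin{proof}
Choose $\theta$ uniformly. Vertices with no later neighbor contribute nothing to \eqref{eq:cost}, so fix $u$ with $d:=d_u\geq1$. For each power of two $\ell\leq K$, at most one split has $u\in A$ and $|A|=|B|=\ell$. There $u$ contributes
\[
\sqrt{\ell\,|N(u)\cap B|}\leq\min\bigl\{\ell,\sqrt{\ell d}\bigr\}.
\]
The first position of $B$ is a multiple of $\ell$. So the contribution is zero unless one of the $d$ positions following $u$ is a multiple of $\ell$. This has probability at most $d/\ell$, because $\theta$ is uniform modulo $\ell$. Summing over powers of two, the expected total contribution of $u$ is at most
\[
\sum_{\ell\leq d}\ell+\sum_{\ell>d}\frac d\ell\sqrt{\ell d}
\ \leq\ 2d+d\sum_{j\geq0}2^{-j/2}\ <\ 6d.
\]
Hence the expected cost is at most $6\sum_ud_u=6m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Apply Theorem~\ref{thm:plan} with $c=6$ to each of the $K<2n$ plans, and return the best labeling.
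\end{proof}

\section{Bounded Rank-Width Graphs Have Plans of Low Cost}\label{sec:rank}

\begin{lemma}\label{lem:rank}
From a rank-decomposition of width at most $r$, one can compute in polynomial time a plan of depth $\cO(\log n)$ and cost at most $\sqrt r\,m$.
\end{lemma}

\begin{proof}
For any $U\subseteq V$ with $|U|\geq2$, some tree edge has at most two thirds of $U$ on each side. Otherwise, direct every tree edge toward the side holding more than two thirds of $U$, and take a node with no outgoing edge. It is not a leaf, and each of its at most three branches holds less than a third of $U$, a contradiction. Splitting every block along such an edge gives depth $\cO(\log n)$. For each split, the $A\times B$ adjacency matrix is a submatrix of the matrix of a tree edge, so it has rank at most $r$.

Fix a split $(A,B)$. If no edge crosses it, any $p$ will do. Otherwise list $A$ in non-decreasing order of $d(u):=|N(u)\cap B|$. Call $u$ a \emph{pivot} if it is the first neighbor in this list of some $v\in B$. The row of a pivot has a $1$ in a column where all earlier rows have $0$. These rows are therefore linearly independent, and there are at most $r$ pivots. Let $p$ choose a uniform pivot and then a uniform neighbor of that pivot in $B$.

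Let $u\in A$ and $v\in N(u)\cap B$. The first neighbor of $v$ is a pivot $u'$ with $d(u')\leq d(u)$, so $1/p(v)\leq r\,d(u)$. Thus $u$ contributes at most $\sqrt r\,d(u)$ at this split. Every edge crosses exactly one split, so the cost is at most $\sqrt r\,m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Compute a rank-decomposition by \cite{HO08} if none is given. Apply Theorem~\ref{thm:plan} to the plan of Lemma~\ref{lem:rank}, with $c=\lceil\sqrt r\,\rceil$.
\end{proof}

\section{AI Disclosure}

The proofs and text of this paper were produced by Claude, an AI model, starting from \cite{DL26}. They have not been refereed or formally verified.

\appendix

\section{Interval Graphs are Close to Bounded Rank-Width}\label{sec:structure}

This appendix reproves the structural theorem \cite[Theorem 1.3]{DL26}, which our PTAS does not use. The construction and the count of deleted edges are those of Ahmadzadeh and Alimi \cite{AA26}, who obtain clique-width $\cO(\e^{-2}\log^2(2/\e))$. We add only the direct rank computation at the end, which bounds the rank-width without the logarithms.

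\begin{theorem}
Given an interval graph and $\e\in(0,1)$, one can find in polynomial time at most $\e m$ edges whose deletion leaves a graph of rank-width $\cO(\e^{-2})$.
\end{theorem}

\begin{proof}
Assume $\e\geq1/n$, since otherwise nothing needs deleting. Discard isolated vertices, which do not affect rank-width. Replace the endpoints by their ranks $1,\dots,2n$, putting left endpoints first in case of ties, and take the resulting intervals $I_v$ to be open. Every integer in $I_v$ is an endpoint of a neighbor, so $|I_v|\leq2\deg(v)+1\leq3\deg(v)$ and $\sum_v|I_v|\leq6m$. Let $\delta$ and $g_v$ be the largest powers of two, with negative exponents allowed, such that $\delta\leq\e/28$ and $g_v\leq\delta|I_v|$. Put $h_v:=g_v/\delta^2$, which exceeds $|I_v|/(2\delta)$.

\emph{Shifting.} Translate all intervals by one uniformly random integer in $[0,\max_vh_v)$. If $I_v$ contains a multiple of $h_v$, delete all edges at $v$ and discard $v$. This has probability at most $|I_v|/h_v<2\delta$, so by trying every shift we find one that deletes at most $4\delta m$ edges. Each remaining $I_v$ lies in a dyadic interval $(jh_v,(j+1)h_v)$, its \emph{home}.

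\emph{Rounding.} Round both ends of $I_v$ inward to multiples of $g_v$, obtaining a non-empty interval $J_v=(\alpha_v,\beta_v)$. Delete each edge $uv$ with $J_u\cap J_v=\varnothing$. For such an edge with $g_u\leq g_v$, an endpoint of $I_u$ lies in $I_v$ within distance $2g_v$ of one of its ends. Endpoints are distinct integers, so for each $v$ there are at most $4g_v$ such $u$. This step deletes at most $\sum_v4g_v\leq24\delta m$ edges, bringing the total to at most $\e m$.

\emph{Bounding the rank.} Start with a dyadic interval $C$ containing all homes. Split off the vertices with home $C$ one at a time. Divide the others according to which half of $C$ contains their home, and recurse on the halves, omitting empty sets. The tree of this hierarchy is a rank-decomposition, and its singleton blocks give cuts of rank at most one.

Let $X$ be any other block, met while processing $C$. Then $J_u\subseteq C$ for all $u\in X$, and the home of each $v\notin X$ either contains $C$ or is disjoint from it. Suppose that $v\notin X$ has a neighbor in $X$. Then $h_v\geq|C|$, so $g_v$ is a multiple of $\delta^2|C|$. Hence $J_v\cap C=(\alpha,\beta)$, where $\alpha$ and $\beta$ are among the $\delta^{-2}+1$ multiples of $\delta^2|C|$ in the closure of $C$. The column of $v$ in the cut matrix is
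\[
\bigl(\mathbf 1[\alpha_u<\beta]\bigr)_{u\in X}-\bigl(\mathbf 1[\beta_u\leq\alpha]\bigr)_{u\in X}.
\]
So all columns lie in the span of $2(\delta^{-2}+1)=\cO(\e^{-2})$ vectors.
\end{proof}

\end{document}
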